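\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\response}[2]{\bigskip\noindent{\underline{\bf Response \# #1 --- #2}}:\par\bigskip}
\begin{document}

\title{Clifford Algebra Valued Local Variables for Every Three-Party State:\\ Reply to Five Objections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christian's Clifford algebra valued local variables reproduce the singlet correlation as the average of an algebraic product. This does not disprove Bell's theorem, but it raises the question of which quantum correlations have such a representation. Tsirelson's theorem answers it for two parties. We prove that every three-party state, in any finite dimensions, has one for all local observables at a visibility that is a universal constant. Commuting variables admit no such constant. The proof establishes a trilinear Grothendieck inequality for normalized traces. It is arranged as responses to five objections, two drawn from the literature and three anticipated.
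\end{abstract}

\maketitle

\response{1}{The model does not disprove Bell's theorem}

Grangier \cite{Grangier}, and later Moldoveanu \cite{Moldoveanu} and Gill \cite{Gill}, objected that the model of Refs.~\cite{Christian,Reply} fails to give the singlet correlation between recorded outcomes. They are right. Any local rule that turns a multivector into a recorded sign produces two $\pm1$-valued functions of the local setting and the hidden variable, and such functions obey the CHSH inequality.

An algebraic statement survives. The product of the unit bivectors $I{\bf a}$ and $I{\bf b}$ of $Cl_{3,0}$ has scalar part $-{\bf a}\cdot{\bf b}$, and Ref.~\cite{Reply} regards this as an expectation value in a probability theory of noncommuting variables with ${\cal E}(AB)={\cal E}(BA)$. Later papers claim an extension to arbitrary quantum states \cite{Later}. We shall make the algebraic question precise and answer it, up to a constant, for three parties.

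An \emph{observable} will be a Hermitian operator of norm at most one. A \emph{Clifford model} for a three-party state consists of a random hidden variable $\mu$, a Euclidean Clifford algebra $Cl_{m,0}$, and multivectors ${\sf a}_A(\mu)$, ${\sf b}_B(\mu)$, ${\sf c}_C(\mu)$, called beables. Each depends only on $\mu$ and on one party's observable. Each equals its own reverse and has square $1$. (Christian's bivectors have this form once the central factor $I$ is removed.) Write ${\cal E}$ for the average over $\mu$. The model has \emph{visibility} $v$ if, for all observables,
\begin{equation}
{\cal E}({\sf a}_A{\sf b}_B{\sf c}_C)=v\langle A\otimes B\otimes C\rangle,\qquad
{\cal E}({\sf a}_A{\sf b}_B)=v\langle A\otimes B\otimes 1\rangle,\qquad
{\cal E}({\sf a}_A)=v\langle A\otimes1\otimes1\rangle,
\label{model}
\end{equation}
and likewise for the other pairs and single parties. These must hold as identities in the algebra, for every order of the factors. For traceless observables, the right-hand sides are the predictions of the state mixed with white noise of weight $1-v$.

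The closest earlier results are the following. Tsirelson \cite{Tsirelson} represented every two-party correlator exactly as an inner product, and hence as the scalar part of a product of Clifford vectors. By Grothendieck's inequality, commuting variables reproduce the same correlators up to a constant factor. For three parties they still do so for GHZ states \cite{PG}, Schmidt states and stabilizer states \cite{BBLV}, but P\'erez-Garc\'ia \emph{et al.} \cite{PG} showed that no constant serves for all states. Bri\"et and Vidick \cite{BV} gave states of local dimension $d=2^n$ for which every model with commuting beables has
\begin{equation}
v=O\big(d^{-1/2}\log^{5/2}d\big).
\label{BVbound}
\end{equation}
To our knowledge, no dimension-independent visibility was known for general three-party states with noncommuting beables either.

\medskip
\noindent{\bf Theorem.} \emph{Every state, pure or mixed, of three finite-dimensional systems has a Clifford model of visibility $v=10^{-6}$. If one party's reduced state is maximally mixed, it has a model of visibility $v=1/23$.}
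\medskip

Thus noncommutativity, which gains only a bounded factor for two parties, gains an unbounded factor for three. The remaining responses give the proof.

\response{2}{Grothendieck's inequality fails for three parties}

Tsirelson's construction rests on inner products, and both the scalar \cite{PG} and the operator space \cite{BP} versions of Grothendieck's inequality fail for trilinear forms. One might therefore expect no three-party analogue. There is one, however, for traces.

We write $\|\cdot\|$ for the operator norm of a matrix or the length of a vector, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. On $D\times D$ matrices put $\tau=D^{-1}\tr$. Let $x,y,z$ range over three finite sets, and consider all arrays
\begin{equation}
\tau(a_xb_yc_z),\qquad a_x,\,b_y,\,c_z\ \text{real $D\times D$ contractions},\quad D\ \text{any power of two}.
\label{arrays}
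\end{equation}
Their closed convex hull is bounded and symmetric, and contains every coordinate array. It is therefore the unit ball of a norm $\|\cdot\|_\tau$. Permuting the three parties does not change this norm, because the trace is invariant under cyclic shifts and transposition.

Let $\psi$ be a unit vector in a finite-dimensional space ${\cal H}_A\otimes{\cal H}_B\otimes{\cal H}_C$. A mixed state is covered by giving a purifying system to one of the parties. The letter $A$ will now denote a finite family $(A_x)$ of operators, not necessarily Hermitian. Operations on a family are applied to each member, and $\|A\|$ and $\|A\psi\|$ denote maxima over $x$. The same conventions apply to $B$ and $C$. Define the array
\begin{equation}
t(A,B,C)_{xyz}={\rm Re}\,\langle\psi|A_x\otimes B_y\otimes C_z|\psi\rangle .
\end{equation}
It is trilinear, and $t(A,B,C)=t(A^*,B^*,C^*)$. Our main inequality is
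\begin{equation}
\|t(A,B,C)\|_\tau\le K\quad\text{whenever}\quad\|A\|,\|B\|,\|C\|\le1,\qquad K=216000 .
\label{main}
\end{equation}
By duality, it says that for all real coefficients $T_{xyz}$ and all observables,
\begin{equation}
\Big|\sum_{xyz}T_{xyz}\langle A_x\otimes B_y\otimes C_z\rangle\Big|
\le K\,\sup_{D,a,b,c}\Big|\sum_{xyz}T_{xyz}\,\tau(a_xb_yc_z)\Big| .
\label{dual}
\end{equation}
The supremum of the left side is the entangled bias of a three-player XOR game. The supremum on the right is a real form of the tracially bounded norm studied by Blecher \cite{Blecher}. With $D=1$ it would be the classical bias, and the inequality would be false.

\smallskip

The first tool turns weighted traces into normalized ones. It uses Gaussian matrices, a standard device in this subject \cite{Pisier}. Let $i$ run over a finite set with weights $u_i>0$. Let $f_{x,i}$, $g_{y,i}$, $h_{z,i}$ be complex matrices of sizes $n_{1i}\times n_{2i}$, $n_{2i}\times n_{3i}$, $n_{3i}\times n_{1i}$. We claim that
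\begin{equation}
\Big\|{\rm Re}\sum_iu_i\tr(f_{x,i}\,g_{y,i}\,h_{z,i})\Big\|_\tau\le N(f)N(g)N(h),
\qquad
N(f)=\max_x\Big[\max_i\|f_{x,i}\|+2\Big(\sum_iu_i\|f_{x,i}\|_2^2\Big)^{1/2}\Big].
\label{compress}
\end{equation}
We may assume that the matrices are real. Indeed, writing a complex matrix as a real matrix of twice the size preserves $\|\cdot\|$ and doubles both $\|\cdot\|_2^2$ and ${\rm Re}\tr$, which is compensated by halving the weights.

Let $S$ have $D$ rows and independent real Gaussian entries of mean $0$ and variance $1/D$, and let $M$ be a fixed real matrix. The Chevet--Gordon inequality \cite{Gordon} gives ${\mathbb E}\|SM\|\le\|M\|+\|M\|_2/\sqrt D$, and directly ${\mathbb E}\|SM\|_2^2=\|M\|_2^2$. Both norms of $SM$ are $(\|M\|/\sqrt D)$-Lipschitz functions of the standardized entries. By Gaussian concentration \cite{Ledoux}, each of the bounds
\begin{equation}
\|SM\|\le(1+\epsilon)\|M\|+\|M\|_2/\sqrt D,\qquad
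\|SM\|_2\le\|M\|_2+\epsilon\|M\|
\label{gauss}
\end{equation}
therefore fails with probability at most $e^{-D\epsilon^2/2}$.

Let $F_x$ be the block diagonal matrix containing $\lfloor u_iD\rfloor$ copies of each $f_{x,i}$, and define $G_y$ and $H_z$ in the same way. Take independent Gaussian matrices $S_1,S_2,S_3$ as above, of matching widths, and put
\begin{equation}
a_x=S_1F_xS_2^T,\qquad b_y=S_2G_yS_3^T,\qquad c_z=S_3H_zS_1^T .
\end{equation}
Since ${\mathbb E}\,S_l^TS_l=1$, we have
\begin{equation}
{\mathbb E}\,\tau(a_xb_yc_z)=D^{-1}\tr(F_xG_yH_z)\;\longrightarrow\;\sum_iu_i\tr(f_{x,i}\,g_{y,i}\,h_{z,i})\qquad(D\to\infty).
\end{equation}
Apply (\ref{gauss}) first to $S_2$ with $M=F_x^T$, and then to $S_1$ with $M=F_xS_2^T$. With probability tending to one,
\begin{equation}
\|a_x\|\le\|F_x\|+2\|F_x\|_2/\sqrt D+o(1)\le N(f)+o(1),
\end{equation}
and similarly for $b_y$ and $c_z$. By convexity,
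\begin{equation}
\|{\mathbb E}\,\tau(a_xb_yc_z)\|_\tau\le{\mathbb E}\big[\max_x\|a_x\|\,\max_y\|b_y\|\,\max_z\|c_z\|\big].
\end{equation}
The random variable on the right is at most a constant times $\prod_l\|S_l\|^2$. Each $S_l$ has $O(D)$ columns, so (\ref{gauss}) with $M=1$ bounds its moments uniformly in $D$. The variable is thus uniformly integrable, and letting $D\to\infty$ through powers of two proves (\ref{compress}).

\smallskip

To apply this, regard a vector $\xi$ of the three-party space as a matrix $\widehat\xi$, with rows indexed by a basis of ${\cal H}_A$ and columns by a basis of ${\cal H}_B\otimes{\cal H}_C$. Let $\rho_A=\widehat\psi\,\widehat\psi^{\,*}$ be the first party's reduced state, and set $Y_y=\widehat{B_y\psi}$ and $Z_z=\widehat{C_z^*\psi}$. The operators $B_y$ and $C_z$ act on the columns, so
\begin{equation}
t(A,B,C)_{xyz}={\rm Re}\tr(A_xY_yZ_z^*),\qquad
Y_yY_y^*\le\|B\|^2\rho_A,\qquad Z_zZ_z^*\le\|C\|^2\rho_A .
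\label{matrixform}
\end{equation}

This already settles the case $\rho_A=1/d$. For families of contractions, the matrices $f_x=A_x$, $g_y=\sqrt d\,Y_y$ and $h_z=\sqrt d\,Z_z^*$ are contractions, and $t={\rm Re}\,d^{-1}\tr(f_xg_yh_z)$. After passing to real matrices, take $\lfloor D/2d\rfloor$ copies and pad with zeros, so that $F_x$ is $D\times D$. Only one Gaussian matrix is now needed:
\begin{equation}
a_x=F_x,\qquad b_y=G_yS_3^T,\qquad c_z=S_3H_z .
\end{equation}
The contractions $G_y$ and $H_z$ have rank at most $D$, so (\ref{gauss}) gives $\|b_y\|,\|c_z\|\le2+o(1)$. The same limit as before yields
\begin{equation}
\|t(A,B,C)\|_\tau\le4\qquad\text{if $\rho_A$ is maximally mixed.}
\label{flat}
\end{equation}

\response{3}{Reduced states need not be maximally mixed}

A general reduced state has eigenvalues of many different sizes, and a local operator connects them all. We sort its matrix elements by the ratio of the eigenvalues they connect. Such ratios play a similar role in the proofs of the operator space Grothendieck theorem by Haagerup and Musat \cite{HM} and by Regev and Vidick \cite{RV}.

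Compressing every operator to the support of its party's reduced state does not change $t$ or increase any norm. So assume that the three reduced states are invertible. For $i\ge0$, let $P_i$ be the spectral projection of $\rho_A$ for the interval $(4^{-i-1},4^{-i}]$, and put $P_i=0$ for $i<0$. Then
\begin{equation}
\sum_iP_i=1,\qquad\sum_i4^{-i}\,{\rm rank}\,P_i\le4\tr\rho_A=4 .
\label{ranks}
\end{equation}
For a family $A$ of contractions, define the \emph{bands}
\begin{equation}
A^{(k)}=\sum_iP_{i+k}AP_i,\qquad k\in{\mathbb Z}.
\end{equation}
Only finitely many are nonzero, and they sum to $A$. Each is a family of contractions, since its blocks have orthogonal domains and orthogonal ranges. Also $(A^{(k)})^*=(A^*)^{(-k)}$. The bands of $B$ and $C$ are defined with their own reduced states.

Distant bands are small on one side. For $k\ge0$, Eq.~(\ref{ranks}) gives
\begin{equation}
\|(A_x^{(k)})^*\psi\|^2=\sum_i\|\rho_A^{1/2}P_{i+k}A_xP_i\|_2^2\le\sum_i4^{-i-k}\,{\rm rank}\,P_i\le4^{1-k}.
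\label{small}
\end{equation}
H\"older's inequality gives $\|\rho_A^{1/2}X\rho_A^{1/2}\|_1\le\|\rho_A^{1/2}X\|_2=\|X^*\psi\|$ for any operator $X$ on ${\cal H}_A$. Using adjoints when $k<0$, we obtain
\begin{equation}
\|\rho_A^{1/2}A_x^{(k)}\rho_A^{1/2}\|_1\le2^{1-|k|}\qquad\text{for every }k .
\label{fidelity}
\end{equation}

A single band can be handled by (\ref{compress}). Let $A$ be a family of contractions and let $B$ and $C$ be arbitrary families. We claim that for every $\lambda>0$ and every integer $k$, with $k_+=\max(k,0)$,
\begin{equation}
\|t(A^{(k)},B,C)\|_\tau\le\frac{1+4\lambda}{\lambda^2}\,
\big(\|B\|+2\lambda\|B\psi\|\big)\,
\big(2^{-k_+}\|C\|+2\lambda\|C^*\psi\|\big).
\label{band}
\end{equation}
For $k\ge0$, choose
\begin{equation}
u_i=\lambda^24^{-i},\qquad f_{x,i}=P_{i+k}A_xP_i,\qquad g_{y,i}=2^iP_iY_y,\qquad h_{z,i}=2^iZ_z^*P_{i+k}.
\end{equation}
By (\ref{matrixform}), the array on the left of (\ref{compress}) is $\lambda^2t(A^{(k)},B,C)$. Equations (\ref{matrixform}) and (\ref{ranks}) also give
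\begin{alignat}{2}
\|f_{x,i}\|&\le1,&\qquad\sum_iu_i\|f_{x,i}\|_2^2&\le4\lambda^2,\nonumber\\
\|g_{y,i}\|&\le\|B\|,&\sum_iu_i\|g_{y,i}\|_2^2&\le\lambda^2\|B\psi\|^2,\\
\|h_{z,i}\|&\le2^{-k}\|C\|,&\sum_iu_i\|h_{z,i}\|_2^2&\le\lambda^2\|C^*\psi\|^2.\nonumber
\end{alignat}
Substitution proves (\ref{band}). For $k<0$, take adjoints of all three families and apply the case just proved, with $C^*$ in the second position and $B^*$ in the third. The vectors that occur are again $C^*\psi$ and $B\psi$, and dropping the factor $2^k$ in front of $\|B\|$ gives (\ref{band}). By symmetry, the three positions in (\ref{band}) may be assigned to the parties in any order.

\response{4}{The number of bands grows with the dimension}

The bound (\ref{band}) does not by itself decay with $k$, so summing it would lose a factor depending on the state. It does decay in two situations: when $k$ is large and positive and $C^*\psi$ is small, and when $B\psi$ and $C^*\psi$ are both small. We shall arrange that one of these always occurs.

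By (\ref{small}), the positive bands of an operator are small on one side and the negative bands on the other. We cannot simply separate them, since triangular truncation is not bounded in operator norm uniformly in the dimension \cite{KP}. We use a nonlinear splitting instead. The idea recalls Pisier's interpolation theorem for triangular matrices \cite{PisierHp}, but all we need is Helstrom's test for distinguishing two states \cite{Helstrom}.

Let $W$ be an operator on ${\cal H}_C$ with $\|W\|\le\gamma$, and write $\rho=\rho_C$. We claim that
\begin{equation}
W=W'+W'',\qquad\|W'\|,\|W''\|\le\gamma,\qquad
\|W'^*\psi\|^2+\|W''\psi\|^2\le\gamma\,\|\rho^{1/2}W\rho^{1/2}\|_1
\label{split}
\end{equation}
for suitable $W'$ and $W''$. Put $\sigma=W\rho W^*$ and $\sigma'=\gamma^2\rho$. Let $Q$ project onto the negative spectral subspace of $\sigma-\sigma'$, and take $W'=(1-Q)W$ and $W''=QW$. Then
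\begin{equation}
\|W'^*\psi\|^2+\|W''\psi\|^2\le\tr(1-Q)\sigma'+\tr Q\sigma
=\tfrac12\big(\tr\sigma+\tr\sigma'-\|\sigma-\sigma'\|_1\big)\le\tr\big(\sigma^{1/2}\sigma'^{1/2}\big).
\end{equation}
The last step is the Powers--St{\o}rmer inequality $\|\sigma^{1/2}-\sigma'^{1/2}\|_2^2\le\|\sigma-\sigma'\|_1$ \cite{PS}. By polar decomposition, $\sigma^{1/2}=W\rho^{1/2}U$ for a unitary $U$. The last trace is thus $\gamma\tr(\rho^{1/2}W\rho^{1/2}U)$, which proves (\ref{split}).

\smallskip

Now expand $t(A,B,C)$ into bands of all three families. In each term, rank the parties by the absolute value of their band index, breaking ties alphabetically. There are six rankings, and the following estimate applies to each. For notation, suppose that $A$ is lowest and $C$ highest.

Fix the indices $j$ of $A$ and $k$ of $B$, and put $s=|k|$, so that $|j|\le s$. The indices of $C$ compatible with the ranking are exactly those of absolute value at least $s'$, where $s'$ is $s$ or $s+1$ according to the tie rule. Their sum gives the term
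\begin{equation}
t(A^{(j)},B^{(k)},W),\qquad W=\sum_{|l|\ge s'}C^{(l)}=C-\sum_{|l|<s'}C^{(l)} .
\label{term}
\end{equation}
Taking adjoints of all three families if necessary, we may assume $k=s$. The second expression for $W$ gives $\|W\|\le\gamma$, where $\gamma=2(s+1)$. The first expression, with (\ref{fidelity}), gives $\|\rho_C^{1/2}W_z\rho_C^{1/2}\|_1\le2^{3-s}$. Applying (\ref{split}) to each $W_z$, we obtain families with
\begin{equation}
W=W'+W'',\qquad\|W'\|,\|W''\|\le\gamma,\qquad
\|W'^*\psi\|,\|W''\psi\|\le\delta,\qquad\delta=4\sqrt{s+1}\;2^{-s/2}\le4 .
\end{equation}

For the part containing $W'$, use (\ref{band}) with $B^{(s)}$, $A^{(j)}$, $W'$ in the first, second and third positions, and with $\lambda=1/2$. Since $2^{-s}\gamma=\delta^2/8\le\delta/2$,
\begin{equation}
\|t(A^{(j)},B^{(s)},W')\|_\tau\le12\cdot2\cdot(2^{-s}\gamma+\delta)\le36\,\delta .
\end{equation}

For the part containing $W''$, use (\ref{band}) with $A^{(j)}$, $W''$, $B^{(s)}$ in the three positions, and with
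\begin{equation}
\lambda=\gamma/\delta=\tfrac12\sqrt{s+1}\;2^{s/2}\ge\tfrac12 .
\end{equation}
Then $(1+4\lambda)/\lambda^2\le6/\lambda$. By (\ref{small}) we have $\|(B^{(s)})^*\psi\|\le2^{1-s}$, and $2\lambda\,2^{1-s}=\delta/2\le2$. Hence
\begin{equation}
\|t(A^{(j)},B^{(s)},W'')\|_\tau\le\frac6\lambda\cdot3\gamma\cdot3=54\,\delta .
\end{equation}

The term (\ref{term}) therefore has norm at most $90\,\delta$. For each ranking and each $s$ there are at most $2(2s+1)$ pairs $(j,k)$. With $r=2^{-1/2}$, it follows that
\begin{equation}
\|t(A,B,C)\|_\tau\le6\cdot2\cdot90\cdot4\sum_{s\ge0}(2s+1)\sqrt{s+1}\;r^s .
\end{equation}
By the Cauchy--Schwarz inequality, the square of the series is at most
\begin{equation}
\sum_{s\ge0}(2s+1)r^s\;\sum_{s\ge0}(2s+1)(s+1)r^s
=\frac{1+r}{(1-r)^2}\cdot\frac{1+3r}{(1-r)^3}<20\cdot125=50^2 .
\end{equation}
Thus $\|t(A,B,C)\|_\tau\le4320\cdot50=216000$, which proves (\ref{main}).

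\response{5}{A norm estimate is not yet a model}

So far we have limits of matrix contractions, for finitely many settings and for the triple correlator alone. The theorem requires exact equalities for all observables, all marginals, and beables of square one. We now supply these.

Take $(K,v)=(216000,10^{-6})$ in general, or $(K,v)=(4,1/23)$ under the hypothesis of (\ref{flat}). In both cases $\kappa=v/(1-6v)$ satisfies $4\kappa K<1$. Choose $\epsilon>0$ so small that $\kappa'=4\kappa(1-\epsilon)^{-3}$ satisfies $\kappa'K<1$.

For each party, choose a finite family of observables whose convex hull contains $(1-\epsilon)$ times every observable. This is possible in finite dimension. For these families, $\kappa't$ is an interior point of the unit ball of $\|\cdot\|_\tau$. A convex set in finite dimension has the same interior as its closure, so $\kappa't$ is exactly a finite convex combination of arrays (\ref{arrays}). Let the hidden variable select a term of this combination.

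For any single observable $A$, write $(1-\epsilon)A=\sum_xp_xA_x$ as a convex combination and set $a_A=\sum_xp_xa_x$. Define $b_B$ and $c_C$ likewise. These are contractions, and
\begin{equation}
{\cal E}\,\tau(a_Ab_Bc_C)=4\kappa\,\langle A\otimes B\otimes C\rangle .
\end{equation}
With $E_{pq}$ the $4\times4$ matrix units, replace them by the symmetric contractions
\begin{equation}
E_{12}\otimes a+E_{21}\otimes a^T,\qquad
E_{23}\otimes b+E_{32}\otimes b^T,\qquad
E_{31}\otimes c+E_{13}\otimes c^T .
\end{equation}
Their product is $E_{11}\otimes abc$, so the triple correlator becomes $\kappa\langle A\otimes B\otimes C\rangle$. Multiply the three matrices by $\eta$, $\eta'$ and $\eta\eta'$, where $\eta,\eta'$ are independent fair signs. This preserves the triple correlator and makes the one- and two-party averages vanish.

The marginals come from six further components. For the first two parties, use Tsirelson's construction \cite{Tsirelson}. Regard $A\psi$ and $B\psi$ as real vectors with coordinates $\alpha_l$ and $\beta_l$. Let $\Gamma_l$ be anticommuting real symmetric involutions, of size a power of two. The symmetric contractions
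\begin{equation}
\eta\sum_l\alpha_l\Gamma_l,\qquad\eta\sum_l\beta_l\Gamma_l,\qquad\eta'\,1
\end{equation}
have two-party correlator $\sum_l\alpha_l\beta_l=\langle A\otimes B\otimes1\rangle$ for this pair, and all their other correlators vanish. For the first party alone, use the scalars $\langle A\otimes1\otimes1\rangle$, $\eta$, $\eta'$. Treat the other pairs and parties in the same way.

Give each of these six components probability $v$, and give the triple component probability $1-6v$. Since $(1-6v)\kappa=v$, all the equations (\ref{model}) now hold after $\tau$ is applied. They hold in every order, because the trace of a product of at most three symmetric matrices does not depend on the order.

Next replace each matrix $a$ by ${\rm sgn}(a-\zeta)$, where ${\rm sgn}\,0=1$ and $\zeta$ is uniform on $[-1,1]$, chosen independently for each party. The result is a symmetric involution whose average over $\zeta$ is $a$. All correlators are preserved.

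Finally, tensor with identity matrices so that all matrices have a common size $16^n$, with $n\ge1$. The algebra of real matrices of this size is $Cl_{8n,0}$ \cite{LM}. Choosing the generators symmetric identifies transposition with reversion and $\tau$ with the scalar part. Conjugate all the beables by one uniformly random basis blade, included in the hidden variable. They remain self-reverse with square one. The number of generators is even, so every non-scalar basis blade anticommutes with some generator, and the average removes every non-scalar part of a product. The equations (\ref{model}) therefore hold as identities in the algebra. This proves the theorem.

\smallskip

{\underline{\bf Note on what is not claimed}:} The constants have not been optimized, and we have no corresponding theorem for four or more parties. Some loss of visibility is unavoidable, by the familiar GHZ parity argument \cite{Mermin}. At $v=1$, the GHZ state would require, almost surely,
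\begin{equation}
{\sf a}_0{\sf b}_0{\sf c}_0=1,\qquad
{\sf a}_0{\sf b}_1{\sf c}_1={\sf a}_1{\sf b}_0{\sf c}_1={\sf a}_1{\sf b}_1{\sf c}_0=-1 .
\end{equation}
Each ${\sf a}_p{\sf b}_q$ would then be an involution, so the ${\sf a}$'s would commute with the ${\sf b}$'s. Eliminating the ${\sf c}$'s gives ${\sf a}_1{\sf a}_0={\sf b}_0{\sf b}_1=-{\sf b}_1{\sf b}_0$. The first equality makes ${\sf b}_0$ commute with ${\sf b}_1$, contradicting the second.

The theorem also leaves Bell's theorem intact, since the averages in (\ref{model}) are averages of Clifford products. For the states of Ref.~\cite{BV}, these averages have visibility $10^{-6}$ in every dimension, while any local conversion of the beables into recorded signs has the vanishing visibility (\ref{BVbound}).

\end{document}
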